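\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\exc}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Overfitting with Bregman distances:\\ the sample complexity of mirror descent}
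\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Mirror descent, due to Nemirovski and Yudin, is gradient descent with a Bregman distance in place of the squared Euclidean distance. In 2016, Hardt, Recht, and Singer proved that gradient steps on smooth convex losses are stable. Early stopping thus turns $n$ samples into an excess risk of order $n^{-1/2}$, in every dimension. Mirror steps were later found to be expansive and sensitive to the starting point, but it remained undecided whether mirror descent nevertheless learns at this rate. We show that it does not. For each regular separable kernel, the worst-case excess risk of optimally tuned full-batch mirror descent is $O(n^{-1/2})$ if the kernel is quadratic and $\Theta(1/\ln n)$ otherwise. For the entropy on the simplex, with Lipschitz and relatively smooth losses, no stopping or averaging rule brings the excess risk below a constant until $n$ is proportional to the dimension.
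\end{abstract}

\section{Introduction}

Our standing setting is
\begin{equation}
\boxed{\ X:=\RR^d,\quad Q\subseteq X\text{ is nonempty, compact, and convex},\quad x^0\in Q.\ }
\end{equation}
A \emph{loss} is a family of convex functions $\ell(\cdot,z)$ indexed by a random variable $z$. Given a sample $S=(z_1,\dots,z_n)$ of independent copies of $z$, the \emph{risk}, the \emph{empirical risk}, and the \emph{excess risk} are
\begin{equation}
R:=\EE\,\ell(\cdot,z),\qquad R_S:=\frac1n\sum_{i=1}^n\ell(\cdot,z_i),\qquad \exc:=R-\min R(Q).
\end{equation}
A small value of $R_S$ does not force a small value of $\exc$ unless $n$ is comparable to $d$; see \cite{SSSS} and \cite{Fel}. The way in which $R_S$ is minimized therefore matters. Projected gradient descent on $R_S$, stopped at the right time, achieves $\EE\,\exc=O(n^{-1/2})$ independently of $d$. This holds for smooth Lipschitz losses \cite{HRS} and, with small steps, for all Lipschitz losses \cite{BFGT}.

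Now let $h$ be a strictly convex function on $Q$, called the \emph{kernel}, with Bregman distance $D_h(x,y):=h(x)-h(y)-\scal{\nabla h(y)}{x-y}$. Full-batch \emph{mirror descent} (see \cite{NY} and \cite{BT}) with step sizes $\eta_k>0$ generates
\begin{equation}\label{e:md}
x^{k+1}:=\argmin_{x\in Q}\big(\eta_k\scal{\nabla R_S(x^k)}{x}+D_h(x,x^k)\big).
\end{equation}
Every rule for stopping or averaging, even one that knows $R$, returns a point of
\begin{equation}
H(S):=\conv\{x^0,x^1,x^2,\dots\}.
\end{equation}
Does $H(S)$ contain a point of small excess risk, as it does in the Euclidean case?

Asi, Feldman, Koren, and Talwar \cite{AFKT} observed that a mirror step can be expansive, so that the argument of \cite{HRS} breaks down. Attia and Koren \cite{AK} singled out this obstacle and avoided it by adding a regularizer to $R_S$; see also \cite{VMR}. The closest work is by Vansover-Hager, Schliserman, Schlisselberg, and Koren \cite{VSSK}. They showed that perturbations of $x^0$ can grow exponentially, both for a specially designed well-conditioned kernel and for the entropy. Their theorems concern the starting point and give no bound on the risk. The lower bounds on the risk in \cite{AKL}, \cite{ACKL}, \cite{SSK}, and \cite{Liv} use nonsmooth losses. They also leave room for success with many small steps, since they apply to gradient descent.

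\emph{We answer the question above in the negative and determine the correct order of the excess risk for all regular separable kernels.}
If such a kernel is not quadratic, then mirror descent needs $\exp(\Theta(1/\varepsilon))$ samples to reach accuracy $\varepsilon$ in the worst case, however close the kernel is to a quadratic one. For the entropy on the simplex it needs order $d$ samples to reach constant accuracy, although order $\ln d$ samples suffice for regularized methods. Our lower bounds hold for every sample. As is customary, the loss depends on $n$.

Several ingredients come from earlier work. Penalties indexed by a code are due to Feldman \cite{Fel}, and recording the sample in the iterate is a device of \cite{SSK} and \cite{Liv}. A clock variable driving a transverse instability appears in \cite{VSSK}. We smooth our losses with the Moreau envelope and with the right Bregman--Moreau envelope of \cite{BCN} and \cite{BDL}; the latter was used for oracle lower bounds in \cite{AO}. The main new step is a mechanism that amplifies exponentially many different signals with one convex function, for a prescribed kernel.

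Section~\ref{s:basic} contains the tools on envelopes and codes. Regular kernels are treated in Section~\ref{s:reg} (see Theorem~\ref{t:reg} and Corollary~\ref{c:dich}), and the entropy in Section~\ref{s:ent} (see Theorem~\ref{t:ent}). Section~\ref{s:ex} gives examples, a comparison with explicit regularization, and some remaining questions.

\section{Basic tools}\label{s:basic}

Two known results will give the upper bounds. A map $A\colon S\mapsto A(S)\in Q$ is \emph{$\varepsilon$-uniformly stable} if $\sup_z|\ell(A(S),z)-\ell(A(S'),z)|\le\varepsilon$ whenever $S$ and $S'$ differ in one entry.

\begin{fact}[see \cite{BE}]\label{f:stab}
If $A$ is $\varepsilon$-uniformly stable, then $\EE\big(R(A(S))-R_S(A(S))\big)\le\varepsilon$.
\end{fact}

\begin{fact}[see \cite{BBT} and \cite{LFN}]\label{f:rate}
Let $h$ be one of the kernels of Sections~\ref{s:reg} and~\ref{s:ent}. If $h-R_S$ is convex on $Q$ and $\eta_k\equiv\eta\le1$, then $R_S(x^T)-R_S(u)\le D_h(u,x^0)/(\eta T)$ for all $u\in Q$ and $T\ge1$.
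\end{fact}

The next lemma is a form of the interpolation theorem in \cite{THG}.

\begin{lemma}\label{l:interp}
Let $(x_i,g_i,\theta_i)_i$ be a bounded family in $X\times X\times\RR$ such that
\begin{equation}\label{e:interp}
(\forall i,j)\quad \theta_i-\theta_j-\scal{g_j}{x_i-x_j}\ge\|g_i-g_j\|^2 .
\end{equation}
Then there is a convex function $F\colon X\to\RR$ such that $\nabla F$ is $\frac12$-Lipschitz, $\|\nabla F\|\le\sup_i\|g_i\|$, and $\nabla F(x_i)=g_i$ for every $i$.
\end{lemma}
\begin{proof}
Set $G(y):=\sup_j\big(\theta_j+\scal{g_j}{y-x_j}+\|g_j\|^2\big)$, and let $F(x):=\min_y\big(G(y)+\frac14\|x-y\|^2\big)$ be its Moreau envelope. The two bounds on $\nabla F$ are standard. By \eqref{e:interp}, the supremum at $y_i:=x_i-2g_i$ is attained for $j=i$. Thus $g_i\in\partial G(y_i)$, the point $y_i$ is the minimizer for $x=x_i$, and $\nabla F(x_i)=\frac12(x_i-y_i)=g_i$.
\end{proof}

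For the entropy we need the right Bregman--Moreau envelope of a support function. Item~(i) below is an explicit case of the conjugate formula in \cite[Proposition~2.4]{BDL}. Here $\scal\cdot\cdot$ is the standard inner product, and quotients and logarithms of vectors are taken coordinatewise.

\begin{lemma}\label{l:env}
Let $P\subseteq[-\frac12,\frac12]^d$ be compact and convex with $0\in P$, and let $\sigma_P$ be its support function. Let $h(x)=\sum_ix_i\ln x_i$. For $x>0$, set $E_P(x):=\inf_{y>0}\big(\sigma_P(y)+D_h(x,y)\big)$. Then:
\begin{enumerate}
\item $E_P(x)=\max_{p\in P}\scal{x}{\ln(1+p)}$, with a unique maximizer $p_P(x)$.
\item A point $p\in P$ equals $p_P(x)$ if and only if it maximizes $\scal{\cdot}{x/(1+p)}$ over $P$.
\item The formula in (i) extends $E_P$ to a continuous, convex, positively homogeneous function on $\RR^d_+$ with $0\le E_P\le\sigma_P$. Moreover, $h-E_P$ is convex, and $\nabla E_P(x)=\ln(1+p_P(x))$ for $x>0$.
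\end{enumerate}
\end{lemma}
\begin{proof}
The function $p\mapsto\scal{x}{\ln(1+p)}$ is strictly concave, and (ii) is its optimality condition. For fixed $p$, the minimum of $\scal py+D_h(x,y)$ over $y>0$ equals $\scal x{\ln(1+p)}$ and is attained at $y=x/(1+p)$. This gives ``$\ge$'' in (i). For $p=p_P(x)$, item (ii) says that $\sigma_P(y)=\scal py$ at this $y$, which gives equality. Finally, $h-E_P$ is a supremum over $y$ of affine functions, and the rest of (iii) follows from (i).
\end{proof}

In both lower bounds,
\begin{equation}
\boxed{\ z\text{ is uniformly distributed on }Z:=\{1,\dots,N\},\quad N:=2n.\ }
\end{equation}
The \emph{count vector} $\nu$ of a sample is given by $\nu_j:=\#\{i\mid z_i=j\}$, and $\NN$ denotes the set of all count vectors. We call $z$ \emph{unseen} if $\nu_z=0$. At least half of the elements of $Z$ are unseen.

\begin{lemma}\label{l:code}
The following hold:
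\begin{enumerate}
\item For every even $m\ge300n$ there are vectors $w_\nu\in\{\pm1\}^m$, $\nu\in\NN$, whose entries sum to $0$ and for which $\rho_{\nu\nu'}:=\frac1m\sum_iw_{\nu,i}w_{\nu',i}\le\frac14$ whenever $\nu\ne\nu'$.
\item Let $a,a',b\ge0$, let $\nu,\nu'\in\NN$, and set $\zeta_j:=a(b+\nu_j)-a'(b+\nu'_j)$. Then $\sum_j\zeta_j=(a-a')(Nb+n)$. If $\nu\ne\nu'$, then $\max_j|\zeta_j|\ge a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): We have $|\NN|=\binom{3n-1}{n}\le8^n$. Take $w_\nu=(\tilde w_\nu,-\tilde w_\nu)$ with independent uniform $\tilde w_\nu\in\{\pm1\}^{m/2}$. By Hoeffding's inequality, a given pair fails with probability at most $e^{-m/64}$, and $64^ne^{-m/64}<1$.

(ii): The sum is immediate. If $a\ge a'$, choose $j$ with $\nu_j>\nu'_j$; then $\zeta_j\ge a'$. If $a<a'$, choose $j$ with $\nu_j<\nu'_j$; then $\zeta_j\le-a'$.
\end{proof}

\section{Overfitting with regular kernels}\label{s:reg}

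In this section $I$ is a compact interval, $\xi\in\inte I$, and
\begin{equation}\label{e:reg}
\boxed{\ \varphi\in C^3(I),\quad\varphi''\ge1,\quad Q=I^d,\quad h(x)=\tfrac1d\textstyle\sum_i\varphi(x_i),\quad x^0=(\xi,\dots,\xi).\ }
\end{equation}
Norms and gradients refer to the inner product $\scal xy:=\frac1d\sum_ix_iy_i$. Thus the diameter of $Q$ and the condition number of $h$ do not depend on $d$. A loss is \emph{admissible} if each $\ell(\cdot,z)$ is convex on $X$ and its gradient is $1$-Lipschitz and has norm at most $1$ on $Q$. The step size is a constant $\eta\in\left]0,1\right]$.

Set $I^*:=\varphi'(I)$, $y_0:=\varphi'(\xi)$, and $\psi:=(\varphi')^{-1}$. With $\Pi$ the projector onto $I^*$, the iteration \eqref{e:md} reads
\begin{equation}\label{e:dual}
\varphi'(x_i^{k+1})=\Pi\big(\varphi'(x_i^k)-\eta\nabla_iR_S(x^k)\big).
\end{equation}
Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $(I,\varphi,\xi)$ and may change from line to line. We begin with the easy upper bound.

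\begin{proposition}\label{p:upper}
For every admissible loss and every distribution of $z$,
\[
\EE\,\exc(x^T)\le \frac{C}{\eta T}+\frac{2e^{\eta T}}n .
\]
If $\varphi$ is quadratic, then $e^{\eta T}$ may be replaced by $\eta T$.
\end{proposition}
\begin{proof}
Let $\delta_k$ be the distance between the vectors $\nabla h(x^k)$ for two samples that differ in one entry. Since $\psi$ and $\Pi$ are $1$-Lipschitz, \eqref{e:dual} gives $\delta_{k+1}\le(1+\eta)\delta_k+2\eta/n$. Hence $x^T$ is $(2e^{\eta T}/n)$-uniformly stable. If $\varphi$ is quadratic, then the step is nonexpansive, as in \cite{HRS}, and $\delta_{k+1}\le\delta_k+2\eta/n$. Now use Facts~\ref{f:stab} and~\ref{f:rate}.
\end{proof}

Until the end of Theorem~\ref{t:reg}, we suppose that $\varphi$ is \emph{not} a quadratic polynomial. This hypothesis enters only through the next lemma.

\begin{lemma}\label{l:prof}
There are $C^\infty$ functions $Y,U$ on $\left]0,+\infty\right[$ such that $Y-y_0$ and $U$ have compact support in $\left]1,2\right[$, $U\ge0$, and $Y\pm U$ take values in $\inte I^*$, with the following property. If
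\[
B:=\tfrac12\big(\psi(Y+U)+\psi(Y-U)\big),\qquad V:=\tfrac12\big(\psi(Y+U)-\psi(Y-U)\big),
\]
then $V\ge0$ and
\[
\Gamma:=-\int_1^2U'(t)V(t)\frac{dt}t>0,\qquad \Lambda:=\int_1^2V(t)\frac{dt}{t^2}>0 .
\]
\end{lemma}
\begin{proof}
The function $\psi$ is $C^2$ and not affine, so $\psi''(y_*)\ne0$ for some $y_*\in\inte I^*$. Choose $Y$ with values in $\inte I^*$ such that $Y(\frac32)=y_*$ and $Y'(\frac32)\psi''(y_*)>\psi'(y_*)$. Then $K(t):=\psi'(Y(t))/t$ satisfies $K'(\frac32)>0$. Let $U=\epsilon U_0$, where $U_0\ge0$ is a nonzero bump function supported near $\frac32$, in the set where $K'>0$. Since $V=\epsilon U_0\psi'(Y)+O(\epsilon^2)$, integration by parts yields $\Gamma=\frac12\epsilon^2\int U_0^2K'+O(\epsilon^3)$. This is positive for small $\epsilon>0$. The claims on $V$ and $\Lambda$ hold because $\psi$ is strictly increasing.
\end{proof}

We shall split the coordinates into three blocks. The \emph{register} records $\nu$ and the elapsed time. The \emph{amplifier} carries the codeword $w_\nu$, first on very few coordinates and eventually on a constant fraction of them. The \emph{slow block} makes early stopping costly. We first prescribe the trajectories and then find a convex function that produces them.

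Let $n$ be large. Two small numbers $\lambda_0,\mu_0\in\left]0,\frac14\right]$ will be fixed in Proposition~\ref{p:F}; until then, $c$ and $C$ do not depend on them. Set
\[
J:=n^4,\qquad\Omega:=4\ln J,\qquad\lambda:=\lambda_0/\Omega .
\]
Suppose that $d\ge300n^5/\mu_0$, and let $m$ be the largest even integer not exceeding $\mu_0d/J$. Then $m\ge300n$ and $\mu:=mJ/d\in[\mu_0/2,\mu_0]$. The register consists of groups $G_1,\dots,G_N$ of $\lfloor d/(4n)\rfloor$ coordinates each. The amplifier consists of $J$ units of $m$ coordinates each. The remaining coordinates, at least $d/4$ in number, form the slow block.

Trajectories are parametrized by $\alpha\in[0,1]$, and one iteration will replace $\alpha$ by
\[
\alpha^+:=\alpha+\eta\lambda(1-\alpha).
\]
Define
\[
\frac1{\omega(\alpha)}:=\max\Big\{\frac1\Omega,\frac{2\alpha-1}8\Big\},\qquad
\sigma(\alpha):=\exp\Big(-\int_\alpha^1\omega\Big),\qquad s(\alpha):=J\sigma(\alpha).
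\]
The function $\omega$ is nonincreasing, $8\le\omega\le\Omega$, and $1/\omega$ is $\frac14$-Lipschitz. For $\alpha\ge\frac12+\frac4\Omega$ we have $\sigma(\alpha)=(2\alpha-1)^4$, and for smaller $\alpha$ we have $\omega(\alpha)=\Omega$. It follows that
\begin{equation}\label{e:clock}
\sigma\omega^4\le8^4\ \text{ on }[0,1],\qquad s\le1\ \text{ on }[0,\tfrac14].
\end{equation}

Equip $\RR^J$ with the inner product $(e,e'):=\frac\mu J\sum_je_je'_j$ and its norm $|\cdot|$. Write $e\otimes w$ for the amplifier vector that equals $e_jw$ on unit $j$. With $w_\nu$ from Lemma~\ref{l:code},
\begin{equation}\label{e:tensor}
\scal{e\otimes\one}{e'\otimes\one}=(e,e'),\quad\scal{e\otimes\one}{e'\otimes w_\nu}=0,\quad
\scal{e\otimes w_\nu}{e'\otimes w_{\nu'}}=\rho_{\nu\nu'}(e,e').
\end{equation}
Define paths $y,u,b,v\colon[0,1]\to\RR^J$ by $(y_j,u_j,b_j,v_j):=(Y,U,B,V)(s/j)$. Coordinatewise, we then have $\psi(y\otimes\one+u\otimes w_\nu)=b\otimes\one+v\otimes w_\nu$. Finally, set
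\[
p(\alpha):=\frac{y(\alpha)-y(\alpha^+)}\eta,\qquad q(\alpha):=\frac{u(\alpha)-u(\alpha^+)}\eta .
\]

At most $s$ entries of these four paths move at a given time. The entries of $\dot y,\dot u,\dot b,\dot v$ are $O(\omega)$. Since $|\dot\omega|\le\omega^2/4$, those of $\ddot y,\ddot u$ are $O(\omega^2)$ almost everywhere. By \eqref{e:clock}, each of these six derivatives has norm at most $C\sqrt\mu$. Now $p(\alpha)$ and $q(\alpha)$ are $-\lambda(1-\alpha)$ times the averages of $\dot y$ and $\dot u$ over $[\alpha,\alpha^+]$. Therefore
\begin{equation}\label{e:small}
|\dot b|+|\dot v|\le C\sqrt\mu,\qquad |p|+|q|+|\dot p|+|\dot q|\le C\lambda\sqrt\mu\quad\text{almost everywhere}.
\end{equation}
We also note that, for a $C^1$ function $G$ supported in $[1,2]$ and for $0<s\le J$,
\begin{equation}\label{e:riem}
\Big|\sum_{j=1}^JG(s/j)-s\int_1^2G(t)\frac{dt}{t^2}\Big|\le\int_1^2|G'|.
\end{equation}
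Indeed, this compares the sum and the integral of the function $r\mapsto G(s/r)$, whose total variation is the right-hand side.

The following estimate says that the gradient points along the signal, even though the signal grows. This is what makes the growth compatible with convexity.

\begin{lemma}\label{l:key}
If $\lambda_0$ is small enough, then for all $\alpha,\alpha'\in[0,1]$,
\[
\big(q(\alpha'),v(\alpha)\big)-4|q(\alpha')|^2\ge-C\lambda\mu\Big((\alpha-\alpha')^2+\frac{\alpha'^2}{n^3}\Big).
\]
\end{lemma}
\begin{proof}
If $\alpha'<\frac18$, then $(\alpha')^+\le\frac14$ and so $q(\alpha')=0$ by \eqref{e:clock}. Let $\alpha'\ge\frac18$. Write $s',\sigma',\omega',q'$ for the values at $\alpha'$, and set $\kappa:=\lambda(1-\alpha')\omega'\le\lambda_0$ and $t_j:=s'/j$.

Since $\omega$ is nonincreasing and $1/\omega$ is $\frac14$-Lipschitz, the number $\Delta:=\ln\big(s((\alpha')^+)/s'\big)$ lies between $\eta\kappa(1-\kappa/4)$ and $\eta\kappa$. Hence $q'_j=\big(U(t_j)-U(e^\Delta t_j)\big)/\eta$ vanishes unless $\frac12<t_j<2$. This leaves at most $2s'$ indices, and for these
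\[
q'_j=-\kappa\big(t_jU'(t_j)+O(\kappa)\big).
\]
Next, if $\omega'|\alpha-\alpha'|\le\frac12$, then $\omega\le2\omega'$ between $\alpha$ and $\alpha'$. So in all cases
\[
\min\{1,|\ln(s(\alpha)/s')|\}\le2\omega'|\alpha-\alpha'|.
\]
As $V\circ\exp$ is bounded and Lipschitz, $v_j(\alpha)=V(t_j)+O(\omega'|\alpha-\alpha'|)$. Applying \eqref{e:riem} to $G(t)=-tU'(t)V(t)$ and using $|q'|^2\le C\kappa^2\mu\sigma'$, we obtain
\[
\big(q',v(\alpha)\big)-4|q'|^2\ge\kappa\mu\sigma'\big(\Gamma-C\kappa-C\omega'|\alpha-\alpha'|\big)-C\kappa\mu/J .
\]
For small $\lambda_0$ we have $C\kappa\le\Gamma/2$, and then the parenthesis is at least $-C\omega'^2(\alpha-\alpha')^2$. To finish, note that $\kappa\sigma'\omega'^2\le\lambda\sigma'\omega'^3\le C\lambda$ by \eqref{e:clock}, and that $\kappa/J\le\lambda\Omega/n^4\le C\lambda\alpha'^2/n^3$.
\end{proof}

Fix $\delta>0$ with $y_0+2\delta\in\inte I^*$, and let $e_\nu$ be the register vector that equals $1+\nu_j/n$ on $G_j$. On the register and amplifier coordinates, define
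\begin{equation}\label{e:traj}
\begin{aligned}
x_{\alpha,\nu}&:=\big(\psi(y_0+\delta\alpha e_\nu),\ b(\alpha)\otimes\one+v(\alpha)\otimes w_\nu\big),\\
g_{\alpha,\nu}&:=\big(\lambda\delta\alpha e_\nu,\ p(\alpha)\otimes\one+q(\alpha)\otimes w_\nu\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{p:F}
If $\lambda_0$ and $\mu_0$ are small enough, then there is a convex function $F$ of the register and amplifier coordinates such that $\nabla F$ is $\frac12$-Lipschitz, $\|\nabla F\|\le C\lambda$, and $\nabla F(x_{\alpha,\nu})=g_{\alpha,\nu}$ for all $\alpha\in[0,1]$ and $\nu\in\NN$.
\end{proposition}
\begin{proof}
Let $D^{\rm r}$ be the part of $D_h$ that comes from the register, and set
\[
\theta_{\alpha,\nu}:=\lambda D^{\rm r}(x_{\alpha,\nu},x^0)+\int_0^\alpha\big((p,\dot b)+(q,\dot v)\big).
\]
We verify \eqref{e:interp} for two indices $(\alpha,\nu)$ and $(\alpha',\nu')$. Denote the corresponding triples by $(x,g,\theta)$ and $(x',g',\theta')$. Put $p':=p(\alpha')$, $q':=q(\alpha')$, $\rho:=\rho_{\nu\nu'}$, and $r:=\|\alpha e_\nu-\alpha'e_{\nu'}\|$. Each group contains at least $d/(8n)$ coordinates. So Lemma~\ref{l:code}(ii), with $b=n$, and the Cauchy--Schwarz inequality give
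\begin{equation}\label{e:sep}
r^2\ge\tfrac14(\alpha-\alpha')^2,\qquad\text{and}\qquad r^2\ge\frac{\alpha'^2}{8n^3}\ \text{ if }\nu\ne\nu'.
\end{equation}
The register part of $g'$ is the gradient of $\lambda D^{\rm r}(\cdot,x^0)$ at $x'$. By \eqref{e:tensor} and \eqref{e:small},
\begin{align*}
\theta-\theta'-\scal{g'}{x-x'}
&=\lambda D^{\rm r}(x,x')+\int_{\alpha'}^\alpha\big((p-p',\dot b)+(q-q',\dot v)\big)+(1-\rho)\big(q',v(\alpha)\big)\\
&\ge c\lambda r^2-C\lambda\mu(\alpha-\alpha')^2+(1-\rho)\big(q',v(\alpha)\big).
\end{align*}
Since $\|q'\otimes(w_\nu-w_{\nu'})\|^2=2(1-\rho)|q'|^2$, we also have
\[
\|g-g'\|^2\le\lambda^2\delta^2r^2+C\lambda^2\mu(\alpha-\alpha')^2+4(1-\rho)|q'|^2 .
\]
Here $0\le1-\rho\le2$, and $1-\rho=0$ if $\nu=\nu'$. Lemma~\ref{l:key} and \eqref{e:sep} now yield
\[
\theta-\theta'-\scal{g'}{x-x'}-\|g-g'\|^2\ge\lambda(c-C\lambda-C\mu)r^2,
\]
which is nonnegative for small $\lambda_0$ and $\mu_0$. As $\|g_{\alpha,\nu}\|\le C\lambda$, Lemma~\ref{l:interp} provides $F$.
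\end{proof}

We now fix $\lambda_0$ and $\mu_0$, and prove our first main result.

\begin{theorem}\label{t:reg}
Assume \eqref{e:reg}, with $\varphi$ not quadratic. There are $c,C>0$ with the following property. For all $n\ge C$, $d\ge Cn^5$, and $\eta\in\left]0,1\right]$, there is an admissible loss such that, for every sample $S\in Z^n$:
\begin{enumerate}
\item $\exc(x)\ge c/\ln n$ for every $x\in H(S)$.
\item $\exc(x^k)\ge c$ and $R(x^k)-R_S(x^k)\ge c$ whenever $k\eta\ge C\ln n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W_\nu\in X$ equal $\one\otimes w_\nu$ on the amplifier and $0$ elsewhere, so that $\|W_\nu\|=\sqrt\mu$. Set
\[
K_z:=\big\{x\in X\ \big|\ \scal{W_{\nu'}}x\le\mu\Lambda/3\ \text{ for all }\nu'\in\NN\text{ with }\nu'_z=0\big\}.
\]
This is a closed convex set containing $x^0$. With $\beta:=1/(2+2\operatorname{diam}I)$, define
\[
\ell(x,z):=F(x)-\lambda\delta\scal{\one_{\rm register}+\one_{G_z}+\tfrac15\one_{\rm slow}}x+\tfrac\beta2\dist^2(x,K_z).
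\]
The gradient of the last term is $\frac12$-Lipschitz and has norm at most $\frac12$ on $Q$. The other terms are $C\lambda$-Lipschitz. Since $\lambda=O(1/\ln n)$, the loss is admissible for large $n$.

Let $\nu$ be the count vector of $S$, and let $\alpha_k:=1-(1-\eta\lambda)^k$, so that $\alpha_{k+1}=\alpha_k^+$. We claim that $x^k$ equals $x_{\alpha_k,\nu}$ on the register and amplifier, and equals $\psi(\Pi(y_0+k\eta\lambda\delta/5))$ on the slow block. This holds for $k=0$ by \eqref{e:clock}. Suppose that it holds for $k$. By \eqref{e:tensor} and \eqref{e:riem},
\begin{equation}\label{e:corr}
\langle W_{\nu'},x^k\rangle=\rho_{\nu\nu'}M_k,\qquad 0\le M_k:=\big(\one,v(\alpha_k)\big)=\mu\big(\Lambda\sigma(\alpha_k)+O(1/J)\big)\le\tfrac43\mu\Lambda .
\end{equation}
If $z$ occurs in $S$ and $\nu'_z=0$, then $\nu'\ne\nu$ and $\rho_{\nu\nu'}\le\frac14$. Hence $x^k\in K_z$ for every $z$ in $S$, and the distance terms contribute nothing to $R_S(x^k)$ or $\nabla R_S(x^k)$. The sample mean of $\one_{\rm register}+\one_{G_z}$ is $e_\nu$. Thus $\nabla R_S(x^k)$ equals $-\lambda\delta(1-\alpha_k)e_\nu$ on the register, $p(\alpha_k)\otimes\one+q(\alpha_k)\otimes w_\nu$ on the amplifier, and $-\lambda\delta/5$ on the slow block. By \eqref{e:dual} and the definitions of $p$ and $q$, the claim holds for $k+1$.

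Call $x^k$ \emph{late} if $k\eta\lambda\ge5$, and \emph{early} otherwise. For a late iterate, $\alpha_k\ge0.99$ and $\sigma(\alpha_k)\ge0.92$, so that $M_k\ge0.9\mu\Lambda$. Let $x\in H(S)$, written as a convex combination of iterates.

\emph{Case 1: the late iterates have total weight at least $\frac12$.} By \eqref{e:corr}, $\scal{W_\nu}x\ge0.45\mu\Lambda$. So $\dist(x,K_z)\ge\Lambda\sqrt\mu/10$ for every unseen $z$. The distance terms therefore contribute at least $\beta\Lambda^2\mu/400$ to $R(x)$, and nothing to $R(x^0)$. It follows that
\[
\exc(x)\ge R(x)-R(x^0)\ge\beta\Lambda^2\mu/400-C\lambda\ge c
\]
for large $n$. If $x$ is itself a late iterate, then the same lower bound holds for $R(x)-R_S(x)$, because $F$ cancels and the linear terms are $O(\lambda)$ on $Q$. This proves (ii), and (i) in this case.

\emph{Case 2: the early iterates have total weight at least $\frac12$.} The slow coordinates of an early iterate are at most $\psi(y_0+\delta)<\max I$. Those of $x$ are thus at most $\max I-c$. Raising them to $\max I$ changes only the linear term and lowers $R$ by at least $c\lambda$. Hence $\exc(x)\ge c/\ln n$.
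\end{proof}

\begin{corollary}[dichotomy]\label{c:dich}
Assume \eqref{e:reg}, and set $\exc_n:=\inf_{\eta\in\left]0,1\right],\,T\ge1}\ \sup\,\EE\,\exc(x^T)$, where the supremum is over all dimensions, admissible losses, and distributions. Then:
\begin{enumerate}
\item If $\varphi$ is quadratic, then $\exc_n=O(n^{-1/2})$.
\item Otherwise $\exc_n=\Theta(1/\ln n)$. Moreover, for large $n$ and $\eta T\ge C\ln n$, there is an admissible loss for which $S\mapsto x^T$ is not $\varepsilon$-uniformly stable for any $\varepsilon<c$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Proposition~\ref{p:upper} with $\eta=1$ and with $T=\lceil\sqrt n\,\rceil$ or $T=\lceil\frac12\ln n\rceil$, respectively. The lower bounds follow from Theorem~\ref{t:reg} and Fact~\ref{f:stab}.
\end{proof}

\section{Overfitting with the entropy}\label{s:ent}

We return to the standard inner product and suppose that
\begin{equation}\label{e:ent}
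\boxed{\ Q=\{x\ge0\mid\textstyle\sum_ix_i=1\},\quad h(x)=\sum_ix_i\ln x_i,\quad x^0=(\tfrac1d,\dots,\tfrac1d).\ }
\end{equation}
Then \eqref{e:md} is the exponentiated gradient method: $x^{k+1}_i$ is proportional to $x^k_i\exp(-\eta_k\nabla_iR_S(x^k))$. A loss is now \emph{admissible} if each $\ell(\cdot,z)$ is convex and continuous on $\RR^d_+$, is differentiable with $\|\nabla\ell(x,z)\|_\infty\le1$ for $x>0$, and is such that $h-\ell(\cdot,z)$ is convex. In other words, it is $1$-Lipschitz for the $\ell_1$ norm and $1$-smooth relative to $h$.

Here the failure is more severe, and one loss serves for all step sizes.

\begin{theorem}\label{t:ent}
Assume \eqref{e:ent}. There are absolute constants $c>0$ and $n_0$ with the following property. For all $n\ge n_0$ and $d\ge10^6n$, there is an admissible loss such that
\[
\exc(x)\ge c\quad\text{for every }x\in H(S),
\]
for every sample $S\in Z^n$ and every sequence of step sizes in $\left]0,1\right]$.
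\end{theorem}
\begin{proof}
Let $m:=300n$, and take $w_\nu$ from Lemma~\ref{l:code}. Split the coordinates into a block $A$ of size $m$, two single coordinates $\circ$ and $\star$, the $2N$ coordinates $(j,\pm)$ with $j\in Z$, and a block $M$ containing all others. Then $|M|\ge2000m$. Write $a(x):=\sum_{i\in A}x_i$, and set
\[
T_1:=60\ln n,\qquad T_2:=T_1+21,\qquad\epsilon:=n^{-7},\qquad\delta:=\tfrac12n^{-4}.
\]
We use three kinds of vectors. Entries that are not mentioned are $0$.
\begin{itemize}
\item The \emph{damping} vector $p^{\rm d}$ equals $\frac12$ on $A$, $\frac1{200}$ on $M$, and $-\frac1{200}$ at $\star$.
\item For $\nu\in\NN$ and $\tau\in[T_1,T_2]$, the \emph{reading} vector $p^{\nu,\tau}$ equals $-\frac1{20}(\one+w_\nu)$ on $A$, $\epsilon(2N+\delta)$ at $\circ$, and $-\epsilon\exp(\mp\tau\nu_j/n^2)$ at $(j,\pm)$.
\item For $\nu\in\NN$, the \emph{penalty} vector $p^\nu$ equals $\frac1{16}(w_\nu-\frac14\one)$ on $A$.
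\end{itemize}
For large $n$, the entries of the reading vectors outside $A$ are at most $5n^{-6}$ in absolute value. Let $P_{\rm d}$, $P_{\rm r}$, and $P_z$ be the convex hulls of $0$ together with, respectively, $p^{\rm d}$, all reading vectors, and all $p^\nu$ with $\nu_z=0$. Using the envelopes of Lemma~\ref{l:env}, define
\[
\ell(x,z):=E_{P_{\rm d}}(x)+E_{P_{\rm r}}(x)+E_{P_z}(x)-\frac{a(x)}{256}+\frac{x_{z,-}-x_{z,+}}n .
\]
By that lemma, $\ell/3$ is admissible. Dividing the loss by $3$ amounts to dividing the step sizes by $3$. So it suffices to prove the lower bound for $\ell$.

Let $\nu$ be the count vector of $S$, and set $t_k:=\sum_{i<k}\eta_i$. Since $\ell$ is positively homogeneous, $x^k$ is the normalization of the vector $X^k$ given by $X^0=\one$ and $X^{k+1}_i=X^k_i\exp(-\eta_k\nabla_iR_S(X^k))$.

\emph{Step 1: only the codeword $w_\nu$ is ever read.} We prove by induction on $k$ that
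\begin{enumerate}[(a)]
\item the restriction of $X^k$ to $A$ is a positive multiple of $\one+v_kw_\nu$, with $0\le v_k<1$;
\item for each $i<k$, the point $p_{P_{\rm r}}(X^i)$ is a convex combination of $0$ and vectors $p^{\nu,\tau}$, and it is $0$ unless $T_1-2<t_i<T_2+2$.
\end{enumerate}
Both are clear for $k=0$. Suppose that they hold for $k$, and put $y:=X^k/(1+p_{P_{\rm r}}(X^k))$. The coordinates $\circ$ and $(j,\pm)$ are affected only by $E_{P_{\rm r}}$ and by the last term of $\ell$. The steps allowed in (b) have total length at most $26$, and the partial derivatives of $E_{P_{\rm r}}$ in these coordinates are at most $10n^{-6}$ in absolute value. Hence
\begin{equation}\label{e:pert}
y_\circ\ \text{ and }\ y_{j,\pm}\exp(\mp t_k\nu_j/n^2)\quad\text{lie in }[e^{-\gamma},e^\gamma],\qquad\gamma:=270n^{-6}.
\end{equation}
Consider a reading vector $p^{\nu',\tau}$ with $\nu'\ne\nu$ or $|t_k-\tau|\ge2$. By Lemma~\ref{l:code}(ii) with $b=0$, one of the numbers $\zeta_j=t_k\nu_j-\tau\nu'_j$ satisfies $|\zeta_j|\ge1$. Therefore $\sum_j2\cosh(\zeta_j/n^2)\ge2N+2\delta$. The entries of $p^{\nu',\tau}$ on $A$ are nonpositive, and $N\gamma=o(\delta)$. So, for large $n$,
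\[
\langle p^{\nu',\tau},y\rangle\le\epsilon\big((2N+\delta)e^\gamma-(2N+2\delta)e^{-\gamma}\big)<0=\scal0y .
\]
By Lemma~\ref{l:env}(ii), such a vector has no weight in $p_{P_{\rm r}}(X^k)$. This proves (b) for $k+1$. On $A$, we thus have $p_{P_{\rm r}}(X^k)=-\frac{\pi_k}{20}(\one+w_\nu)$, where $\pi_k\in[0,1]$ is the total weight of the reading vectors.

If $z$ occurs in $S$ and $\nu'_z=0$, then $\nu'\neq\nu$, and (a) gives $\langle p^{\nu'},X^k\rangle=\frac1{16}a(X^k)(v_k\rho_{\nu\nu'}-\frac14)\le0$. So $p_{P_z}(X^k)=0$, and the penalties do not contribute to $\nabla R_S(X^k)$. The gradients of $E_{P_{\rm d}}$ and of $a$ are constant on $A$. Hence (a) holds for $k+1$, with
\begin{equation}\label{e:imprint}
\ln\frac{1+v_{k+1}}{1-v_{k+1}}-\ln\frac{1+v_k}{1-v_k}=-\eta_k\ln\Big(1-\frac{\pi_k}{10}\Big)\ge\frac{\eta_k\pi_k}{10}.
\end{equation}

\emph{Step 2: the block $A$ is light up to time $T_2$.} The coordinates in $M$ and $\star$ are affected only by $E_{P_{\rm d}}$. Thus $\sum_{i\in M}X^k_i\ge|M|e^{-t_k/200}$ and $X^k_\star\le e^{t_k/100}$. For $t_k\le T_2$, the first quantity is at least twice the second, since $e^{3T_2/200}\le2n$. This gives $\langle p^{\rm d},X^k/(1+p^{\rm d})\rangle>0$, and so $p_{P_{\rm d}}(X^k)=p^{\rm d}$. Each partial derivative of $R_S$ on $A$ is then at least $\ln\frac32+\ln\frac9{10}-\frac1{256}>\frac14$. Consequently,
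\begin{equation}\label{e:light}
a(X^k)\le me^{-t_k/4}\quad\text{and}\quad a(x^k)\le\frac m{|M|}\le\frac1{2000}\qquad\text{if }t_k\le T_2 .
\end{equation}

\emph{Step 3: the codeword is imprinted by time $T_2$.} Let $t_k\in[T_1,T_2]$. Then $a(X^k)\le300n^{-14}$ by \eqref{e:light}, and \eqref{e:pert} yields
\[
\langle p^{\nu,t_k},y\rangle\ge\epsilon\big((2N+\delta)e^{-\gamma}-2Ne^\gamma\big)-a(X^k)\ge\tfrac14n^{-11}-300n^{-14}>0 .
\]
Hence $0$ has no weight in $p_{P_{\rm r}}(X^k)$, that is, $\pi_k=1$. By the time $t_k$ exceeds $T_2$, such steps have total length at least $20$. From \eqref{e:imprint},
\begin{equation}\label{e:v}
v_k\ge\tanh1>\tfrac12\qquad\text{if }t_k>T_2 .
\end{equation}

\emph{Step 4: the risk.} All envelopes are nonnegative, and $p^\nu\in P_z$ for every unseen $z$. So, on $Q$, we have $R\ge\Phi-\frac1n$, where $\Phi$ is the linear function
\[
\Phi(x):=\tfrac12\scal x{\ln(1+p^\nu)}-\frac{a(x)}{256}.
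\]
Using (a), $|p^\nu_i|\le\frac5{64}$, and $\ln(1+t)\ge t-t^2$ for $t\ge-\frac12$, we find
\[
\Phi(x^k)\ge a(x^k)\Big(\frac{v_k-\frac14}{32}-\frac{25}{8192}-\frac1{256}\Big).
\]
The parenthesis is positive if $v_k\ge\frac12$, and it is always at least $-\frac1{50}$. By \eqref{e:light} and \eqref{e:v}, $\Phi(x^k)\ge-10^{-5}$ for every $k$. Thus $R\ge-10^{-5}-\frac1n$ on $H(S)$.

On the other hand, let $u\in Q$ spread mass $\frac1{101}$ uniformly over $A$ and put the remaining mass at $\star$. The support functions of $P_{\rm d}$, $P_{\rm r}$, and all $P_z$ vanish at $u$, and hence so do the envelopes. Therefore $R(u)=-1/25856$. For large $n$, we conclude that $\exc\ge2\cdot10^{-5}$ on $H(S)$.
\end{proof}

\begin{remark}
The linear dependence on $d$ is sharp. An $\varepsilon$-net of $Q$ and Hoeffding's inequality show that $n=O(d\varepsilon^{-2}\ln(1/\varepsilon))$ samples make $R_S-R_S(x^0)$ uniformly $\varepsilon$-close to $R-R(x^0)$, with high probability. By Fact~\ref{f:rate}, late iterates with $\eta=1$ then have excess risk $O(\varepsilon)$. Note also that Theorem~\ref{t:ent} allows step sizes that depend on the sample, such as those found by a line search in $\left]0,1\right]$.
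\end{remark}

\section{Examples and explicit regularization}\label{s:ex}

We close with some instances of the dichotomy and with a comparison.

\begin{example}
After multiplication by a suitable constant, the following functions satisfy \eqref{e:reg} and are not quadratic. Each of them therefore has $\exc_n=\Theta(1/\ln n)$.
\begin{enumerate}
\item \emph{Perturbed energy:} $\varphi(t)=\frac12t^2+\epsilon(t+1)^3$ on $[-1,1]$, for any $\epsilon>0$. The condition number of $h$ is only $1+12\epsilon$.
\item \emph{Hyperbolic entropy:} $\varphi(t)=t\operatorname{arsinh}t-\sqrt{1+t^2}$ on any compact interval.
\item \emph{Entropies and powers:} $t\ln t$, $-\ln t$, and $t^p$ with $1<p\ne2$, on any compact subinterval of $\left]0,+\infty\right[$.
\end{enumerate}
The proof of Theorem~\ref{t:reg} uses only $\varphi''>0$. Rescaling $\varphi$ thus extends that theorem to any bounded range of step sizes.
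\end{example}

\begin{remark}
The losses above are not hard to learn. The Bregman proximal point
\[
\argmin_{x\in Q}\Big(R_S(x)+\frac1\gamma D_h(x,x^0)\Big)
\]
is $O(\gamma/n)$-uniformly stable, by strong convexity; see \cite{BE}, \cite{SSSS}, and \cite{AK}. For a suitable $\gamma$, its expected excess risk is $O(n^{-1/2})$ under \eqref{e:reg} and $O(\sqrt{\ln(d)/n})$ under \eqref{e:ent}. Hence early stopping can replace explicit regularization for quadratic kernels, but for no other kernel considered here.
\end{remark}

Our results concern full-batch steps. They do not cover multi-pass stochastic mirror descent, general nonseparable kernels, or power kernels started at the origin. We also do not know the smallest dimension in which Theorem~\ref{t:reg} holds.

\end{document}
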